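\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\def\timp{\mathbin{\tilde{\Rightarrow}}}
\def\tand{\mathbin{\tilde{\wedge}}}
\def\tor{\mathbin{\tilde{\vee}}}
\def\tcirc{\mathbin{\tilde{\circ}}}
\def\ttop{\tilde{\top}}
\def\tbot{\tilde{\bot}}
\def\tfa{\tilde{\forall}}
\def\tex{\tilde{\exists}}
\def\lra{\longrightarrow}
\def\calB{{\cal B}}
\def\calC{{\cal C}}
\def\calE{{\cal E}}
\def\calN{{\cal N}}
\def\NN{{\mathbb N}}
\def\wrap{\mbox{\it wrap\/}}
\def\unwrap{\mbox{\it unwrap\/}}
\def\inj{\mbox{\it in\/}}
\newcommand\den[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Truth values algebras and\\ infinitary proof normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dowek has proved that proofs strongly normalize in super-consistent
theories. We strengthen this theorem into an equivalence: a theory has
a model in every {\em Borel} truth values algebra if and only if
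{\em infinitary} proofs strongly normalize modulo this theory and its
iterated double negations. For quantifier free rewrite rules,
super-consistency itself is equivalent to the strong normalization of
infinitary proofs. In general, the restriction to Borel algebras cannot
be removed in ZFC, unless measurable cardinals are inconsistent.
\end{abstract}

\section{Introduction}

In deduction modulo, the termination of proof reduction depends on the
rewrite rules of the theory. Dowek and Werner \cite{DowekWerner} have
shown that it holds when these rules have a model whose truth values are
reducibility candidates. Dowek \cite{Dowek} has then made the candidates
one algebra among others. He calls a theory {\em super-consistent} when
it has a model in every full, ordered and complete truth values algebra,
and proves that proofs strongly normalize in such a theory. He asks
whether the converse holds, possibly for a smaller class of algebras,
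that would retain more properties of the candidates.

Super-consistency has since been used to give a direct proof of cut
elimination \cite{DowekHermant}, to prove cut elimination in classical
logic \cite{AllaliHermant} and termination in the $\lambda\Pi$-calculus
modulo \cite{DowekPi}. In the other direction, Mendler \cite{Mendler} has
characterized the strongly normalizing finite systems of recursive type
equations, and Cousineau \cite{Cousineau} has modified the candidates so
that they become complete for the fragment with $\Rightarrow$ and
$\forall$. All these results are about finite proofs.

In this paper, we show that super-consistency says more than the
normalization of finite proofs can express, and we obtain a converse by
enlarging the class of proofs. We use natural deduction with countable
conjunctions and disjunctions, in the tradition of Tait \cite{Tait} and
Martin-L\"of \cite{MartinLof}. To a theory $\equiv$ and a countable
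ordinal $\xi$ we associate a congruence $\equiv^\xi$, by inserting $\xi$
double negations under each connective. Thus $\equiv^0$ is the theory
itself and $\equiv^1$ is the light double negation used in
\cite{DowekWerner} to handle classical proofs. Our main result (Theorems
\ref{normalization} and \ref{equivalence}) is that
\begin{quote}
a theory has a model in every Borel algebra if and only if, for all
$\xi$, infinitary proofs strongly normalize modulo $\equiv^\xi$.
\end{quote}
Read from left to right, it contains Dowek's theorem, with a weaker
hypothesis and a stronger conclusion. The class of Borel algebras
contains the usual algebra of candidates. When the rewrite rules are
quantifier free, we need neither the restriction on algebras nor the
double negations: super-consistency, as defined in \cite{Dowek}, is
equivalent to the strong normalization of infinitary proofs (Theorem
\ref{qf}).

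In general, each of the three changes is needed. The equivalence fails
for finite proofs (Example \ref{finite}) and it fails without the double
negations (Example \ref{zero}). With all algebras it is not provable in
ZFC, if measurable cardinals are consistent, because the
super-consistency of a theory may depend on the set-theoretic universe
(Theorem \ref{independence}).

We first define Borel algebras and infinitary proofs. We then prove the
normalization theorem and its converse. The last part of the paper deals
with arbitrary algebras.

\section{Truth values algebras}

\subsection{Theories and models}

Languages are many-sorted and countable, and each sort contains a closed
term. For the normalization theorem this is no restriction, as a proof
uses countably many symbols and new constants can be interpreted in any
model. We write $\neg A$ for $A\Rightarrow\bot$.

A {\em theory} is a congruence $\equiv$ generated by a confluent system
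of rules, each of which rewrites a term to a term or an atomic formula to
a formula. We leave axioms out: they have no effect on proof reduction,
and forgetting them preserves super-consistency. Confluence implies
{\em non-confusion}: two congruent non atomic formulae have the same main
connective or quantifier, and their immediate subformulae are congruent.
The formulae $\top$ and $\bot$ count as non atomic.

By an {\em algebra} we mean a full, ordered and complete truth values
algebra \cite{Dowek}. As there are no axioms, the set of positive truth
values plays no role and can be taken to be the whole algebra. What
remains is a complete lattice $\langle\calB,\sqsubseteq\rangle$ with
greatest element $\ttop$, an element $\tbot$, two monotone binary
operations $\tand$ and $\tor$, an operation $\timp$ that is antitone on
the left and monotone on the right, and two monotone functions $\tfa$ and
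$\tex$ from $\wp(\calB)$ to $\calB$.\footnote{We read the monotonicity of
a quantifier $Q$ as follows: if $a_i\sqsubseteq b_i$ for all $i$, then
$\tilde Q\{a_i\}_i\sqsubseteq\tilde Q\{b_i\}_i$. The order on sets given
in \cite{Dowek} suits $\tex$, but has to be dualized for $\tfa$ if
$\{0,1\}$ is to be an ordered algebra. Our results also hold with this
stronger requirement, since all the algebras we build satisfy it.}

A {\em $\calB$-valued structure} interprets sorts by non empty sets,
function symbols by functions and predicate symbols by functions with
values in $\calB$. The denotation $\den{A}_\phi$ is computed with the
operations of $\calB$, a quantifier being applied to the set of the
denotations of its body. The structure is a {\em model} of $\equiv$ if
congruent terms, and congruent formulae, have the same denotation under
every assignment $\phi$.

\subsection{Borel algebras}

We equip $\wp(\NN)$ with the product topology and order it by inclusion.
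Any countably infinite set can be used in place of $\NN$.

\begin{definition}[Borel algebra]\label{borel}
An algebra $\calB$ is {\em Borel} if, up to isomorphism, it is a subset
of $\wp(\NN)$ ordered by inclusion and there are monotone Borel functions
$r$, $F_\forall$, $G_\forall$, $F_\exists$, $G_\exists$ from $\wp(\NN)$
to itself such that
\begin{itemize}
\item $r$ takes its values in $\calB$ and is the identity on $\calB$,
\item $(X,Y)\mapsto r(X)\tcirc r(Y)$ is Borel for each binary connective
$\circ$,
\item $\tfa\,S=F_\forall(\bigcap_{a\in S}G_\forall(a))$ and
$\tex\,S=F_\exists(\bigcup_{a\in S}G_\exists(a))$.
\end{itemize}
\end{definition}

\begin{example}
The algebra $\{0,1\}$, seen as $\{\varnothing,\NN\}$, is Borel. So is the
algebra of reducibility candidates of \cite{Dowek}. Its operations are
arithmetical, and its quantifiers depend only on $\bigcap S$ and
$\bigcup S$ respectively. For $r(X)$ we take the least candidate
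containing the strongly normalizing elements of $X$. The condition
$\pi\in r(X)$ is Borel in $X$, by induction on the reduction tree of
$\pi$.
\end{example}

\begin{definition}[Super-consistent]
A theory is {\em super-consistent} if it has a model in every algebra,
and {\em Borel super-consistent} if it has a model in every Borel algebra.
\end{definition}

\section{Infinitary deduction modulo}

\subsection{Proofs}

{\em Infinitary formulae} are built from atomic formulae with
$\Rightarrow$, $\forall$, $\exists$, $\bigwedge_{i\in I}$ and
$\bigvee_{i\in I}$, where $I$ is a finite or countable set. The
connectives $\top$ and $\bot$ are the case $I=\varnothing$, and $\wedge$
and $\vee$ the case $I=\{0,1\}$. We call the usual formulae {\em finite}.
A {\em proof-term} is a variable $\alpha$, an introduction or an
elimination:
$$\begin{array}{c|l|l|l}
 &~\mbox{introduction}~&~\mbox{elimination}&~\mbox{contraction}\\ \hline
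\Rightarrow&~\lambda\alpha\,\pi&~\pi\,\rho
  &~(\lambda\alpha\,\pi)\,\rho\rhd(\rho/\alpha)\pi\\
\bigwedge&~\langle\pi_i\rangle_{i\in I}&~\pi.l
  &~\langle\pi_i\rangle_{i\in I}.l\rhd\pi_l\\
\bigvee&~\inj_l(\pi)&~\delta(\pi,(\alpha\,\pi_i)_{i\in I})~
  &~\delta(\inj_l(\rho),(\alpha\,\pi_i)_{i\in I})\rhd(\rho/\alpha)\pi_l\\
\forall&~\lambda x\,\pi&~\pi\,t&~(\lambda x\,\pi)\,t\rhd(t/x)\pi\\
\exists&~\langle t,\pi\rangle&~\delta_\exists(\pi,x\alpha\,\pi')
  &~\delta_\exists(\langle t,\rho\rangle,x\alpha\,\pi')
     \rhd(t/x,\rho/\alpha)\pi'
\end{array}$$
In the contraction rules, $l\in I$. We write $\delta(\pi)$ for the
elimination of $\bot$. Formulae and proof-terms are well-founded trees
with finitely many free variables, and contexts are finite. The typing
rules are those of intuitionistic natural deduction, with one premise for
each $i\in I$ in the introduction of $\bigwedge$ and one minor premise
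for each $i\in I$ in the elimination of $\bigvee$. In a proof
{\em modulo} a congruence, any formula can be replaced by a congruent
one. An {\em infinitary proof} is a proof-term that is well-typed in some
context.

A reduction step contracts one redex, at any position, and a {\em reduct}
is the result of zero or more steps. A tuple may contain infinitely many
independent redexes, so we cannot forbid all infinite reduction
sequences. We forbid those that go on for ever along one branch.

\begin{definition}[Strong normalization]
A {\em descent} is a sequence of proof-terms, each of which is obtained
from the previous one by a reduction step or by taking an immediate
subterm. A step is {\em major} if it contracts a redex at the root or
takes a subterm. A proof-term {\em strongly normalizes} if no descent
starting from it has infinitely many major steps.
\end{definition}

Write $\pi\succ\pi'$ if some descent from $\pi$ to $\pi'$ has a major
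step. The {\em rank} $|\pi|$ is the ordinal
$\sup\{|\pi'|+1\mid\pi\succ\pi'\}$ if $\pi$ strongly normalizes, and is
$\infty$, which exceeds all ordinals, otherwise. No step increases the
rank, and a major step decreases it, unless it is $\infty$.

\medskip\noindent{\em Remark.}
For finite proof-terms this is the usual notion. If a finite $\pi$ has an
infinite reduction sequence, then either this sequence has a step at the
root, or an immediate subterm of $\pi$ has an infinite reduction
sequence. In both cases $\pi\succ\pi'$ for a finite $\pi'$ with the same
property. Conversely, a descent with infinitely many major steps has
infinitely many contractions, and they can be performed inside $\pi$.

\subsection{Iterated double negation}

\begin{definition}
For a countable ordinal $\xi$, we define $N_\xi A$ by $N_0A=A$,
$N_{\xi+1}A=\neg\neg N_\xi A$ and, if $\xi$ is a limit,
$N_\xi A=\bigvee_{\eta<\xi}N_\eta A$. For a finite formula $A$, we let
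$A^\xi=A$ if $A$ is atomic, $\top$ or $\bot$, and
$$(A\circ B)^\xi=N_\xi A^\xi\circ N_\xi B^\xi,\qquad
(Qx\,A)^\xi=Qx\,N_\xi A^\xi$$
for a binary connective $\circ$ and a quantifier $Q$. The relation
$\equiv^\xi$ is the least congruence on infinitary formulae such that
$A^\xi\equiv^\xi B^\xi$ whenever $A\equiv B$.
\end{definition}

This congruence is stable by substitution. The proofs considered in
\cite{Dowek} are finite proofs modulo $\equiv^0$.

\section{Normalization}

We adapt the reducibility argument of \cite{DowekWerner}. Call a set
$\Lambda$ of proof-terms a {\em fragment} if it is countable, contains
the proof variables and is closed under subterms, reduction, and
substitution of terms for term variables and of elements of $\Lambda$ for
proof variables. A proof-term has countably many positions and finitely
many free variables, hence it belongs to a fragment.

For $a\subseteq\Lambda$, let $[a]$ be the set of the strongly normalizing
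$\pi\in\Lambda$ such that every reduct of $\pi$ that is an introduction
belongs to $a$. This set contains the variables and is closed under
reduction. The function $a\mapsto[a]$ is Borel and commutes with non
empty intersections.

\begin{definition}[The algebra $\calC_\Lambda$]\label{candidates}
The truth values are the subsets of $\Lambda$, ordered by inclusion. An
element $\pi$ of $\Lambda$ belongs to
\begin{itemize}
\item $a\timp b$ if, in case $\pi=\lambda\alpha\,\pi'$, we have
$(\rho/\alpha)\pi'\in[b]$ for all $\rho\in[a]$,
\item $\tilde\bigwedge_{i\in I}a_i$ if, in case
$\pi=\langle\pi_i\rangle_{i\in I'}$, we have $\pi_i\in[a_i]$ for all
$i\in I\cap I'$,
\item $\tilde\bigvee_{i\in I}a_i$ if, in case $\pi=\inj_i(\pi')$ with
$i\in I$, we have $\pi'\in[a_i]$,
\item $\tfa\,S$ if, in case $\pi=\lambda x\,\pi'$, we have
$(t/x)\pi'\in\bigcap_{a\in S}[a]$ for all terms $t$,
\item $\tex\,S$ if, in case $\pi=\langle t,\pi'\rangle$, we have
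$\pi'\in\bigcup_{a\in S}[a]$.
\end{itemize}
\end{definition}

As $\Lambda$ and the set of terms are countable, $\calC_\Lambda$ is a
Borel algebra, with $r(a)=a$ and $G_\forall(a)=G_\exists(a)=[a]$. Its
countable conjunctions and disjunctions are monotone and Borel too. We
use them to give a denotation to infinitary formulae.

\begin{proposition}\label{adequacy}
Let $\pi_0\in\Lambda$ be a proof modulo a congruence. If there is a
$\calC_\Lambda$-valued structure in which congruent formulae have the
same denotation, then $\pi_0$ strongly normalizes.
\end{proposition}

\begin{proof}
We begin with two observations on elements of $\Lambda$.

(I) An introduction strongly normalizes if its immediate subterms do,
because the first major step of a descent leads to a reduct of one of
them. The conditions of Definition \ref{candidates} pass from an
introduction to its reducts. So, if such an introduction belongs to one
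of the five sets $b$ defined there, it belongs to $[b]$.

(E) Let $\pi$ be an elimination whose immediate subterms strongly
normalize. Assume that whenever zero or more steps in these subterms turn
$\pi$ into a redex, the contractum is in $[b]$. Then $\pi\in[b]$. Indeed,
the first major step of a descent leads to a reduct of an immediate
subterm or to such a contractum, and $\pi$ can reduce to an introduction
only through such a contractum.

We prove by induction on derivations that if $\Gamma\vdash\pi:A$ and
$\pi\in\Lambda$, then $\sigma\pi\in[\den{A}_\phi]$ for every assignment
$\phi$ and every substitution $\sigma$ that maps term variables to terms
and each $\alpha:B$ of $\Gamma$ into $[\den{B}_\phi]$. The axiom rule and
the replacement of congruent formulae are immediate. In the other cases,
the induction hypothesis, with bound variables mapped to themselves,
shows that the immediate subterms of $\sigma\pi$ strongly normalize.

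For an introduction we use (I). If $\lambda\alpha\,\pi'$ proves
$B\Rightarrow C$, the induction hypothesis gives
$(\rho/\alpha)\sigma\pi'\in[\den{C}_\phi]$ for all
$\rho\in[\den{B}_\phi]$. If $\lambda x\,\pi'$ proves $\forall x\,B$, it
gives $(t/x)\sigma\pi'\in[\den{B}_{\phi+\langle x,e\rangle}]$ for all $t$
and $e$. For the three other introductions, the required condition is the
induction hypothesis itself.

For an elimination we use (E). Suppose that
$\pi=\delta(\pi',(\alpha\,\pi_i)_{i\in I})$, where $\pi'$ proves
$\bigvee_iB_i$. If $\sigma\pi'$ reduces to $\inj_l(\rho)$ with $l\in I$,
then $\rho\in[\den{B_l}_\phi]$. The contractum is a reduct of
$(\rho/\alpha)\sigma\pi_l$, which is in $[\den{A}_\phi]$ by induction
hypothesis. Suppose that $\pi=\delta_\exists(\pi',x\alpha\,\pi'')$, where
$\pi'$ proves $\exists x\,B$. If $\sigma\pi'$ reduces to
$\langle t,\rho\rangle$, then
$\rho\in[\den{B}_{\phi+\langle x,e\rangle}]$ for some $e$, and we
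conclude in the same way with this assignment, as $x$ is free neither in
$\Gamma$ nor in $A$. For the two applications and the projection, the
contractum is in $[\den{A}_\phi]$ by Definition \ref{candidates}.

Taking the identity for $\sigma$ gives the result. \qed
\end{proof}

\begin{theorem}[Normalization]\label{normalization}
If a theory $\equiv$ is Borel super-consistent, then for every countable
ordinal $\xi$, all infinitary proofs modulo $\equiv^\xi$ strongly
normalize.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a fragment containing the proof. As in
\cite{AllaliHermant}, we move the translation into the algebra. Let
$\tilde N(a)$ be the denotation in $\calC_\Lambda$ of $N_\xi P$ when $P$
denotes $a$. By induction on $\xi$, the function $\tilde N$ is monotone
and Borel. Define a second algebra on $\wp(\Lambda)$, with the same
$\ttop$ and $\tbot$, by the operations
$$(a,b)\mapsto\tilde N(a)\tcirc\tilde N(b),\qquad
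S\mapsto\tilde Q\,\{\tilde N(a)\mid a\in S\}.$$
It is Borel, with $G_Q(a)=[\tilde N(a)]$, so the theory has a model in
it. The denotation of a finite formula $A$ in this model is the
denotation of $A^\xi$ in the same structure, seen as
$\calC_\Lambda$-valued. Hence formulae related by $\equiv^\xi$ have the
same denotation in the latter, and Proposition \ref{adequacy} applies.
\qed
\end{proof}

\section{Completeness}

\subsection{Typed equations}

We first show that normalization makes it possible to solve circular
systems of Boolean equations, provided they are well-typed. Fix a
congruence $\equiv^\xi$ and call {\em type} an infinitary formula, taken
up to this congruence. Consider a countable set of expressions, called
{\em unknowns}, each with a type and finitely many free term variables.
We assume that this set is closed under substitution of terms and that if
$u$ has type $C$, then $\theta u$ has type $\theta C$.

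\begin{definition}[Statement]
{\em Statements}, their types, and their truth under a valuation of the
unknowns in $\{0,1\}$ are defined inductively. An unknown is a statement.
If $\varphi$ and countably many $\varphi_i$ are statements of type $C$,
we can form the following statements.
$$\begin{array}{l|l|l}
\mbox{statement}~&~\mbox{type}&~\mbox{true when}\\ \hline
\bigcup_{i\in I}\varphi_i&~C&~\mbox{some $\varphi_i$ is true}\\
\neg_D\,\varphi&~C\Rightarrow D~&~\mbox{$\varphi$ is false}\\
{\uparrow}\varphi&~C'&~\mbox{$\varphi$ is true}\\
\exists x\,\varphi&~\exists x\,C
   &~\mbox{$(t/x)\varphi$ is true for some term $t$}\\
\nexists x\,\varphi&~\forall x\,\neg C
   &~\mbox{$(t/x)\varphi$ is true for no term $t$}
\end{array}$$
Here $D$ is any type, and $C'$ is either $D\Rightarrow C$, or a
conjunction or a disjunction that has $C$ at a distinguished index $l$.
These data are part of the statement. There is an empty union of each
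type, the terms $t$ may be open, and statements have finitely many free
variables. We write $\neg\varphi$ for $\neg_\bot\varphi$.
\end{definition}

\begin{definition}[System]
A {\em system} is a partial function $\Phi$ mapping unknowns to
statements of the same type, such that $\Phi(\theta u)=\theta\Phi(u)$
whenever $\Phi(u)$ is defined. A {\em solution} is a valuation that gives
the same truth value to $u$ and $\Phi(u)$, for all such $u$.
\end{definition}

\begin{proposition}\label{solution}
If all infinitary proofs modulo $\equiv^\xi$ strongly normalize, then
every system has a solution.
\end{proposition}

\begin{proof}
We use a realizability in the style of Krivine \cite{Krivine}, in which
a contradiction is realized by a proof that does not normalize. The
circularity of the system is broken by step-indexing \cite{Appel}, with
ordinal indices as in \cite{Birkedal}.

\medskip\noindent{\em Realizers.}
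Fix a proof variable $o$ of type $\bot$, so that $\delta(o)$ has every
type. For each form of ${\uparrow}\varphi$, there are operations $\wrap$
from proofs of $C$ to proofs of $C'$ and $\unwrap$ in the other
direction, such that $\unwrap(\wrap(\rho))\rhd\rho$. For an implication,
they are $\lambda\beta\,\rho$, with $\beta$ fresh, and application to
$\delta(o)$. For a conjunction, they are the tuple with $\rho$ at $l$ and
$\delta(o)$ elsewhere, and the projection on $l$. For a disjunction, they
are $\inj_l(\rho)$, and the case analysis that returns its argument at
$l$ and $\delta(o)$ elsewhere.

For a proof-term $\pi$, not necessarily well-typed, and an ordinal
$\eta$, we define $\pi\Vdash_\eta\varphi$ by induction on $\eta$ and then
on the height of $\varphi$:
\begin{itemize}
\item $\pi\Vdash_\eta u$ if $\Phi(u)$ is undefined or
$\pi\Vdash_\zeta\Phi(u)$ for all $\zeta<\eta$,
\item $\pi\Vdash_\eta\bigcup_i\varphi_i$ if $\pi\Vdash_\eta\varphi_i$ for
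some $i$,
\item $\pi\Vdash_\eta\neg_D\varphi$ if $|\pi\,\rho|\geq\zeta$ whenever
$\zeta\leq\eta$ and $\rho\Vdash_\zeta\varphi$,
\item $\pi\Vdash_\eta{\uparrow}\varphi$ if $\pi=\wrap(\rho)$ with
$\rho\Vdash_\eta\varphi$,
\item $\pi\Vdash_\eta\exists x\,\varphi$ if $\pi=\langle t,\rho\rangle$
with $\rho\Vdash_\eta(t/x)\varphi$,
\item $\pi\Vdash_\eta\nexists x\,\varphi$ if $|\pi\,t\,\rho|\geq\zeta$
whenever $\zeta\leq\eta$ and $\rho\Vdash_\zeta(t/x)\varphi$.
\end{itemize}
If $\pi\Vdash_\eta\varphi$ and $\zeta\leq\eta$, then
$\pi\Vdash_\zeta\varphi$.

\medskip\noindent{\em Refutations.}
Let $\Gamma=\varphi_1,\dots,\varphi_n$ be statements of types
$C_1,\dots,C_n$. A {\em refutation} of $\Gamma$ is a proof $\pi$ of
$\bot$, in the context $o:\bot,\alpha_1:C_1,\dots,\alpha_n:C_n$, such
that for every substitution of terms $\theta$ and every ordinal $\eta$,
$$\rho_1\Vdash_\eta\theta\varphi_1,\ \dots,\
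\rho_n\Vdash_\eta\theta\varphi_n\quad\mbox{imply}\quad
|(\rho_1/\alpha_1,\dots,\rho_n/\alpha_n)\theta\pi|\geq\eta.$$
We call the last term an {\em $\eta$-instance} of $\pi$. Refutability
does not depend on order or repetitions and is preserved when statements
are added. We can assume that the free term variables of a refutation are
free in $\Gamma$, by replacing the others with closed terms.

The empty list has no refutation, since this would be a proof of rank
$\infty$. Call $\varphi$ and $\neg_D\varphi$ {\em opposite}, and likewise
$\exists x\,\varphi$ and $\nexists x\,\varphi$. We check five properties.
In each of them, $\alpha$ and $\alpha'$ are the variables of the
displayed statements.

\begin{enumerate}
\item {\em If $\psi$ and $\psi'$ are opposite, then $\psi,\psi'$ is
refutable. If, moreover, $\Gamma,\psi$ and $\Gamma,\psi'$ are refutable,
then so is $\Gamma$.}

For the first claim, take $(\lambda\beta\,o)(\alpha'\,\alpha)$ for the
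first kind of pair and
$\delta_\exists(\alpha,x\beta\,(\alpha'\,x\,\beta))$ for the second. Now
let $\pi$ refute $\Gamma,\psi$ and $\pi'$ refute $\Gamma,\psi'$. Let
$\chi$ be $\lambda\alpha\,\delta(\pi)$ for the first kind of pair and
$\lambda x\,\lambda\beta\,(\langle x,\beta\rangle/\alpha)\pi$ for the
second. It has the type of $\psi'$. Apply $\theta$ to $\chi$ and
substitute realizers of $\theta\Gamma$ at index $\eta$. When the result
is applied to the arguments required by the definition of $\Vdash$ at an
index $\zeta\leq\eta$, it reduces to a term containing a $\zeta$-instance
of $\pi$. Thus it realizes $\theta\psi'$ at index $\eta$, and
$(\chi/\alpha')\pi'$ refutes $\Gamma$.

\item {\em $\Gamma,\bigcup_i\varphi_i$ is refutable if and only if all
the $\Gamma,\varphi_i$ are.}

A refutation of the first list refutes the others. If $\pi_i$ refutes
$\Gamma,\varphi_i$ for each $i$, then
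$(\lambda\beta\,o)\langle\pi_i\rangle_{i\in I}$ has finitely many free
variables, and each of its $\eta$-instances contains an $\eta$-instance
of some $\pi_i$.

\item {\em If $\Gamma,\exists x\,\varphi$ is refutable, then so is every
$\Gamma,(t/x)\varphi$. If $\Gamma,(y/x)\varphi$ is refutable for a fresh
variable $y$, then so is $\Gamma,\exists x\,\varphi$.}

From a refutation $\pi$, form $(\langle t,\alpha'\rangle/\alpha)\pi$ and
$\delta_\exists(\alpha',y\alpha\,\pi)$ respectively.

\item {\em $\Gamma,{\uparrow}\varphi$ is refutable if and only if
$\Gamma,\varphi$ is.}

From a refutation $\pi$, form $(\wrap(\alpha')/\alpha)\pi$ and
$(\lambda\alpha\,\pi)\,\unwrap(\alpha')$ respectively.

\item {\em If $\Phi(u)$ is defined, $\Gamma,u$ is refutable if and only
if $\Gamma,\Phi(u)$ is.}

A realizer of $\theta\Phi(u)=\Phi(\theta u)$ realizes $\theta u$ at the
same index, so a refutation of the first list refutes the second. Let
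$\pi$ refute the second. With realizers of $\theta\Gamma,\theta u$ at
index $\eta$, it yields a $\zeta$-instance for every $\zeta<\eta$. A term
having this instance as an immediate subterm has rank at least $\eta$.
Hence $(\lambda\beta\,o)\,\pi$ refutes the first list.
\end{enumerate}

\noindent{\em The solution.}
We conclude by Henkin's construction. Consider a countable set of
statements that contains the unknowns and the $\Phi(u)$, is closed under
substatements and substitution, and contains $\exists x\,\varphi$ when it
contains $\nexists x\,\varphi$. Enumerate it and, starting from the empty
list, add each statement in turn if the list remains non refutable. When
adding a union or an existential statement, add also one of its members
or instances, in such a way that the list remains non refutable. This is
possible by 2.\ and 3.

The resulting set $H$ is maximal among the subsets that have no refutable
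finite part. By 1., exactly one of two opposite statements of the
enumeration is in $H$. By 2.\ and 3., a union or an existential statement
is in $H$ if and only if one of its members or instances is. By 4.,
${\uparrow}\varphi$ is in $H$ if and only if $\varphi$ is. Declare true
the unknowns that are in $H$. By induction, a statement of the
enumeration is true if and only if it is in $H$. By 5., this valuation is
a solution. \qed
\end{proof}

\subsection{Models}

We now express the operations of a Borel algebra by statements. We use a
theorem of Dyck \cite[Section 28.C]{Kechris}: the upward closed Borel
subsets of $\wp(\NN)$ are the sets obtained from the sets
$\{X\mid m\in X\}$ by repeated countable, possibly empty, unions and
intersections.

\begin{proposition}\label{dyck}
Let ${\cal X}\subseteq\wp(\NN)$ be Borel and upward closed, and let
$\gamma$ be a countable ordinal. For every large enough countable
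$\gamma'$, there is a construction that, from statements $\varphi_m$ of
type $N_\gamma C$, yields a statement of type $N_{\gamma'}C$ that is true
if and only if $\{m\mid\varphi_m\mbox{ is true}\}\in{\cal X}$. It is a
fixed combination of $\bigcup$, $\neg$ and $\uparrow$, that does not
depend on $C$, on the $\varphi_m$, or on the congruence.
\end{proposition}

\begin{proof}
A statement of type $N_\gamma C$ can be {\em raised} to an equivalent
statement of type $N_{\gamma'}C$, for any $\gamma'\geq\gamma$, by using
$\neg\neg$ at successors and $\uparrow$ at limits. This gives the case
${\cal X}=\{X\mid m\in X\}$. We continue by induction, following Dyck's
theorem. Countably many statements $\psi_i$ can be raised to a common
type $N_\eta C$. Then $\bigcup_i\psi_i$, of type $N_\eta C$, expresses
their disjunction, and $\neg\bigcup_i\neg\psi_i$, of type $N_{\eta+1}C$,
their conjunction. \qed
\end{proof}

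\begin{proposition}[Completeness]\label{completeness}
For every Borel algebra $\calB$ there is a countable ordinal $\xi$ with
the following property. If all infinitary proofs modulo $\equiv^\xi$
strongly normalize, then the theory $\equiv$ has a $\calB$-valued model.
\end{proposition}

\begin{proof}
Let $r$, $F_Q$ and $G_Q$ be as in Definition \ref{borel}. Put
$$F_\wedge(X,Y)=r(X)\tand r(Y),\qquad F_\vee(X,Y)=r(X)\tor r(Y),$$
$$F_\Rightarrow(X,Y)=r(\NN\setminus X)\timp r(Y),\qquad
F_\top(X)=\ttop,\qquad F_\bot(X)=\tbot.$$
We identify a pair of sets with their disjoint union. Each connective or
quantifier $c$ then has a monotone Borel function $F_c$. Choose $\gamma$
such that Proposition \ref{dyck} leads from $N_0$ to $N_\gamma$ for all
the sets $\{Z\mid n\in F_c(Z)\}$. Then choose $\gamma'\geq\gamma$ such
that it leads from $N_\gamma$ to $N_{\gamma'}$ for all the sets
$\{X\mid m\in G_Q(r(X))\}$. Let $\xi=\gamma'+1$.

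For each $n\in\NN$ and each finite formula $A$, take an unknown $u_n(A)$
of type $N_\gamma A^\xi$, and identify $u_n(A)$ with $u_n(A')$ when
$A\equiv A'$. Given a valuation, write
$$w(A)=\{n\mid u_n(A)\mbox{ is true}\},\qquad v(A)=r(w(A)).$$
Let $q_m(A)$ be $u_m(A)$ raised to the type $N_\xi A^\xi$. Let $g^Q_m(A)$
be the statement of type $N_{\gamma'}A^\xi$, given by Proposition
\ref{dyck}, that is true if and only if $m\in G_Q(v(A))$. To a non atomic
formula $A$, we associate one or two families of statements, indexed by
$m\in\NN$:
$$\begin{array}{l|l}
A_1\wedge A_2,\ A_1\vee A_2~&
  ~{\uparrow}q_m(A_1)\mbox{ and }{\uparrow}q_m(A_2)\\
A_1\Rightarrow A_2&
  ~\neg_D\,q_m(A_1)\mbox{, with $D=N_\xi A_2^\xi$, and }
  {\uparrow}q_m(A_2)\\
\forall x\,A_1&~\nexists x\,\neg g^\forall_m(A_1)\\
\exists x\,A_1&~\exists x\,\neg\neg g^\exists_m(A_1)\\
\top,\ \bot&~\mbox{empty unions.}
\end{array}$$
All these statements have type $A^\xi$. If $c$ is the main symbol of $A$,
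let $\Phi(u_n(A))$ be the statement of type $N_\gamma A^\xi$ obtained
from them by Proposition \ref{dyck}, for the set $\{Z\mid n\in F_c(Z)\}$.
By non-confusion, it depends only on the class of $A$. We leave
$\Phi(u_n(A))$ undefined when this class contains only atomic formulae.
The construction commutes with substitution, so $\Phi$ is a system. By
Proposition \ref{solution} it has a solution.

For this solution, we have $w(\top)=\ttop$, $w(\bot)=\tbot$ and
$$w(A_1\circ A_2)=v(A_1)\tcirc v(A_2),\qquad
w(Qx\,A_1)=\tilde Q\,\{v((t/x)A_1)\mid t\mbox{ a term}\}.$$
These values are in $\calB$, so the same equations hold with $v$ in place
of $w$. Consider the structure whose elements are the classes of terms,
open or closed, where function symbols are interpreted by themselves and
$\hat P(t_1,\dots,t_k)=v(P(t_1,\dots,t_k))$. By induction,
$\den{A}_\phi=v(\phi A)$, where $\phi$ is seen as a substitution. As $v$
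is constant on congruence classes, this structure is a model. \qed
\end{proof}

Together with Theorem \ref{normalization}, this proves the main result.

\begin{theorem}\label{equivalence}
A theory $\equiv$ is Borel super-consistent if and only if, for every
countable ordinal $\xi$, all infinitary proofs modulo $\equiv^\xi$
strongly normalize.
\end{theorem}

\begin{example}\label{zero}
The ordinal $\xi=0$ is not enough. Consider the following variant of the
terminating counter-example of \cite{DowekWerner}. The constants $c$ and
$d$ have different sorts, $G(y)$ is the formula
$\forall z\,(\neg R(z,y)\wedge R(z,d))$, and the rules are
$$R(c,y)\lra E(y),\qquad
E(d)\lra\forall y\,(G(y)\Rightarrow\neg E(y)).$$
This theory has a model in each $\calC_\Lambda$. Let $y$ range over
$\wp(\Lambda)$ and $z$ over $\{c,0,1\}$, and put $\hat E(y)=\hat
R(c,y)=y$, $\hat R(0,y)=\varnothing$, $\hat R(1,y)=\Lambda$. The
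intersection of the three denotations of $\neg R(z,y)\wedge R(z,d)$ is
$(\Lambda\timp\tbot)\tand\varnothing$, and it determines the denotation
of $G(y)$. Thus the denotation of the right-hand side of the second rule
does not depend on $\hat d$, and we take it as $\hat d$. By Proposition
\ref{adequacy}, all infinitary proofs modulo $\equiv^0$ strongly
normalize.

Now take the Borel algebra $\{0,1\}$, with $\tand$ redefined as the
maximum. In a model, $G(d)$ would be true, and $G(y)$ would imply
$E(y)\Rightarrow E(d)$. If $E(d)$ is true, the instance $y=d$ makes the
right-hand side of its rule false. If $E(d)$ is false, this right-hand
side is true. So there is no model.
\end{example}

\section{Super-consistency}

We now compare normalization with the existence of models in {\em all}
algebras.

\subsection{Quantifier free theories}

Assume that no quantifier occurs in the rewrite rules. They may be
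infinitely many and need not terminate. Consider the graph whose vertices
are the classes of finite closed quantifier free formulae, with edges
from $A_1\circ A_2$ to $A_1$ and to $A_2$. The edge to the left side of
an implication is negative, the others are positive, and the sign of a
path is the product of the signs of its edges. Write $C\gg D$ if there
are both a positive path, possibly empty, and a negative path from $C$ to
$D$.

The last condition below is the analogue of order-consistency in logic
programming \cite{Sato,Fages}, from which we borrow the construction of
the model. It extends Mendler's condition \cite{Mendler}, which excludes
$C\gg C$.

\begin{theorem}\label{qf}
For a theory with quantifier free rules, the following are equivalent:
\begin{enumerate}
\item the theory is super-consistent,
\item all infinitary proofs modulo $\equiv^0$ strongly normalize,
\item there is no infinite sequence $C_0\gg C_1\gg C_2\gg\cdots$
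\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{normalization}, 1.\ implies 2.

Assume 2.\ and consider a sequence as in 3. A path from $C$ to $D$ turns
a statement of type $D$ into a statement of type $C$, by using $\uparrow$
on positive edges and a negation on negative ones. The truth value is
preserved if the path is positive and reversed otherwise. Take closed
unknowns $u_n$ of type $C_n$. For each $m>n$, carry $u_m$ to the type
$C_{n+1}$ along a positive path. Take the union of these statements,
carry it to the type $C_n$ along a negative path, and call the result
$\Phi(u_n)$. By Proposition \ref{solution}, there is a valuation in which
$u_n$ is true if and only if no $u_m$ with $m>n$ is true. This is Yablo's
paradox \cite{Yablo}: if $u_n$ is true, then $u_{n+1}$ is both false and
true, and if all the $u_n$ are false, then $u_0$ is true. Thus 2.\
implies 3.

Assume 3.\ and let $\calB$ be any algebra. We look for a function $v$
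from vertices to $\calB$ such that
$v(A_1\circ A_2)=v(A_1)\tcirc v(A_2)$, $v(\bot)=\tbot$, and $v(C)=\ttop$
at the remaining vertices. By non-confusion, there is one equation for
each vertex. By Zorn's lemma, there is a maximal partial solution whose
domain $V$ is closed under edges. Suppose that some vertex is not in $V$.
By 3., there is $C\notin V$ such that $C\gg D$ holds for no $D\notin V$.
Let $V'$ be the set of the vertices outside $V$ that are reachable from
$C$. All the paths from $C$ to a given element of $V'$ have the same
sign. Order $\calB^{V'}$ by $\sqsubseteq$ at the positive coordinates and
by $\sqsupseteq$ at the negative ones. The equations for $V'$ define a
monotone function on this complete lattice. A fixed point extends the
solution to $V\cup V'$, a contradiction.

So $v$ is total. Take the classes of closed terms as elements and put
$\hat P(t_1,\dots,t_k)=v(P(t_1,\dots,t_k))$. Then
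$\den{A}_\phi=v(\phi A)$ for every quantifier free $A$. The two sides of
each rule have the same denotation, and the structure is a model. \qed
\end{proof}

\begin{example}\label{finite}
Consider the rules $P_n\lra(P_{n+1}\Rightarrow P_{n+1})$, for $n\in\NN$.
A finite proof uses finitely many of them, and these satisfy condition 3.
So all finite proofs strongly normalize. But $P_0\gg P_1\gg\cdots$, so
some infinitary proof does not. Thus, already for $\xi=0$, the conclusion
of Theorem \ref{normalization} is strictly stronger than that of
\cite{Dowek}.
\end{example}

\subsection{A theory that needs large cardinals}

The next theory describes second-order logic, together with an external
automorphism that moves a set beyond its power set. Automorphisms are
known to yield large cardinals in extensions of NFU \cite{Solovay}, and
our last step follows Silver's use of indiscernibles in $L$
\cite{Silver}.

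\begin{definition}[The theory $\calE$]
There are two base sorts $\nu$ and $\iota$. For each non empty finite
sequence of base sorts there is a sort of relations, with an application
predicate written $X(\bar x)$ and two function symbols $J$ and $K$ from
this sort to itself. There are constants $0$ and $d$ of sort $\nu$ and a
constant of sort $\iota$, function symbols $S$ from $\nu$ to $\nu$, $j$,
$k$ and $p$ from $\iota$ to $\iota$, and $c$ from binary relations on
$\iota$ to $\iota$, and predicate symbols $E$, $U$ and $R$ of ranks
$\langle\nu\rangle$, $\langle\nu,\iota\rangle$ and
$\langle\iota,\iota,\iota\rangle$.

A finite formula is {\em plain} if it contains no constant and no
function symbol other than $S$. For each plain $A$ whose free variables
are among $\bar x,\bar y$, where $\bar x$ is a non empty sequence of
variables of base sorts, there is a function symbol
$f_{\bar x,\bar y,A}$. We write $\tau A$ for $A\vee A$, $gA$ for
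$A\wedge\neg A$, and $x\doteq y$ for
$\forall X\,(\tau X(x)\Rightarrow\tau X(y))$. The rules are
\begin{gather}
f_{\bar x,\bar y,A}(\bar y)(\bar x)\lra A\label{r1}\\
J(X)(\bar x)\lra X(j\bar x)\qquad K(X)(\bar x)\lra X(k\bar x)\label{r2}\\
j(k(x))\lra x\qquad k(j(x))\lra x\label{r3}\\
U(0,x)\lra\exists y\,(x\doteq p(y))\qquad
U(S(n),x)\lra U(n,k(x))\label{r4}\\
R(p(x),p(y),j(p(c(X))))\lra X(p(x),p(y))\label{r5}\\
E(d)\lra\exists n\,gE(n)\label{r6}
\end{gather}
In (\ref{r2}), $j$ and $k$ are applied to the arguments of sort $\iota$
only.
\end{definition}

The rules are left-linear and their only critical pairs, those of
(\ref{r3}), are trivial. Such a system is confluent \cite{Oostrom}.

\begin{proposition}\label{measurable}
If $\kappa$ is a measurable cardinal, then $\calE$ has a model in every
algebra of cardinality less than $\kappa$.
\end{proposition}

\begin{proof}
We can assume that the algebra $\calB$ is in $V_\kappa$. Let
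$V=M_0\supseteq M_1\supseteq\cdots$ be the finite iterated ultrapowers by
a normal measure on $\kappa$. Let $e:V\to M_1$ be the ultrapower
embedding, $\kappa_n=e^n(\kappa)$ and $\lambda=\sup_n\kappa_n$. By the
theorem of Bukovsk\'y and Dehornoy \cite{Bukovsky,Dehornoy},
$M=\bigcap_nM_n$ is an inner model of ZFC. It contains $V_\kappa$ and the
sequence $(\kappa_n)_n$, as each $M_n$ does. We have
$e(M)=\bigcap_{n\geq1}M_n=M$ and $e(\lambda)=\lambda$. So $e$ restricts
to an elementary embedding of $W=M\cap V_{\lambda+\omega}$ into itself.

The direct limit $W'$ of $W\to W\to\cdots$ along $e$ is an elementary
extension of $W$, on which $e$ extends to an automorphism $\hat\jmath$.
As $e$ is the identity on $V_\kappa$, the sets of $V_\kappa$ are fixed by
$\hat\jmath$ and have no new members in $W'$. Let $D=M\cap V_\lambda$ and
$D_n=M\cap V_{\kappa_n}$. The sequence $(D_n)_n$ is in $W$,
$\hat\jmath(D)=D$ and $\hat\jmath(D_n)=D_{n+1}$. From now on, membership
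is that of $W'$.

Interpret $\iota$ by the set of members of $D$, $\nu$ by
$\NN\times\calB$, and the relation sorts by the $\calB$-valued functions
of $W'$ on the corresponding products. Interpret $j$ and $K$ by
$\hat\jmath$, and $k$ and $J$ by its inverse. This validates (\ref{r2})
and (\ref{r3}). Put $\hat0=(0,\ttop)$, $\hat S(n,b)=(n+1,b)$,
$\hat E(n,b)=b$ and
$\hat d=(0,\tex\{b\tand(b\timp\tbot)\mid b\in\calB\})$. This validates
(\ref{r6}).

Let $\hat p\in W$ be a retraction of $D$ onto $D_0$. The denotation of
$x\doteq y$ depends only on whether $x=y$. Hence
$\exists y\,(x\doteq p(y))$ denotes a fixed value $b_1$ when $x\in D_0$
and a fixed value $b_0$ otherwise. Let $\hat U((n,b),x)$ be $b_1$ if
$x\in D_n$ and $b_0$ otherwise. This validates (\ref{r4}). Let
$\hat R(x,y,z)$ be $z(x,y)$ if $z$ is a $\calB$-valued function defined
at $(x,y)$, and $\tbot$ otherwise. The restriction of a binary relation
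$X$ to $D_0^2$ is a member of $D_1$. Its image by $\hat\jmath^{-1}$ is a
member of $D_0$, that we take as $\hat c(X)$. This validates (\ref{r5}).

Finally, the symbols of plain formulae have interpretations definable in
$W'$, and $W'$ computes $\tfa$ and $\tex$ correctly. So the denotation of
a plain formula, as a function of $\bar x$, is in $W'$. This gives the
interpretation of the symbols $f_{\bar x,\bar y,A}$. \qed
\end{proof}

\begin{proposition}\label{transitive}
If $\calE$ is super-consistent, then there is a transitive set that is a
model of ZFC.
\end{proposition}

\begin{proof}
Consider $\wp(\omega_1)$, ordered by inclusion, with the Boolean
operations $\ttop$, $\tbot$, $\timp$, $\tfa$ and $\tex$. Let $a\tor b$ be
$\varnothing$ if $a=b=\varnothing$ and $\omega_1$ otherwise. Let
$a\tand b$ be the union of the countable ordinals $\eta+1$ such that
$\eta\subseteq a$ and $\omega_1\setminus\eta\subseteq b$. This is an
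algebra. Take a model of $\calE$ in it.

The formula $gA$ denotes $\eta+1$ if $A$ denotes a countable ordinal
$\eta$, and $0$ otherwise. Let $h(n)<\omega_1$ be the denotation of
$gE(n)$. By (\ref{r6}), $E(d)$ denotes $\sup_nh(n)$. If this ordinal were
countable, $h(\hat d)$ would exceed it. Hence the range of $h$ has order
type $\omega_1$.

\medskip\noindent{\em A two-valued structure.}
Say that $X(\bar x)$, $U(n,x)$ or $R(x,y,z)$ holds when its denotation is
not empty, and that $n\preceq m$ holds when $h(n)\leq h(m)$. These
relations are expressed by plain formulae with values in
$\{\varnothing,\omega_1\}$: the first three by means of $\tau$, and the
last by $\neg\tau\neg(gE(n)\Rightarrow gE(m))$. On these two values,
$\bot$, $\Rightarrow$ and $\forall$ are classical. So (\ref{r1}) gives
comprehension for all second-order formulae in $S$, $U$, $R$ and
$\preceq$, with parameters. After identifying Leibniz-equal individuals
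and coextensive relations, we obtain a Henkin model $\calN$ of classical
second-order logic.

By (\ref{r2}) and (\ref{r3}), $j$ induces an automorphism $\hat\jmath$ of
$\calN$ for the pure second-order language, that is the identity on
$\nu$. Let $U_n=\{x\mid U(S^n(0),x)\}$. By (\ref{r4}), $U_0$ is the range
of $p$ and $U_{n+1}=\hat\jmath(U_n)$. By (\ref{r5}), every binary
relation of $\calN$ on $U_0$ is coded by some $z\in U_1$, in the sense
that it is $\{(x,y)\in U_0^2\mid R(x,y,z)\}$.

\medskip\noindent{\em Ordinals.}
An ordinal of $\calN$ is the length of a prewellordering of $\calN$, on a
part of a base sort. Full comprehension is enough, without choice, to
compare ordinals, to perform recursion along them, and to code on an
infinite ordinal $\mu$ the structure $L_\mu$ and its satisfaction
relation. We use the basic properties of this hierarchy \cite{Devlin}.
The relation $\preceq$ is really a prewellordering of length $\omega_1$.
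By comparison with it, {\em every prewellordering of $\calN$ with
countably many classes is really well-founded}. The first $\omega$
classes of $\preceq$ serve as natural numbers in $\calN$. They are
standard, and $n\mapsto U_n$ is definable in $\calN$.

Let $\mu_n$ be the least ordinal that is not the length of a
prewellordering of a part of $U_n$. The elements of $U_1$ that code
prewellorderings of parts of $U_0$, compared by length, form a
prewellordering of length $\mu_0$. So $\mu_0$ exists. By applying
$\hat\jmath$, all the $\mu_n$ exist and $\mu_{n+1}=\hat\jmath(\mu_n)$.
The same prewellordering shows that $\mu_0<\mu_1$, hence the sequence is
increasing. Each $\mu_n$ is a cardinal of $\calN$, by its definition, and
$\mu_0>\omega$ because $\hat\jmath$ fixes the ordinals up to $\omega$.

\medskip\noindent{\em A well-founded hull.}
In $\calN$, let $H_n$ be the set of the elements of $L_{\mu_n}$ that are
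definable in $L_{\mu_n}$ from $\mu_0,\dots,\mu_{n-1}$, and let $H$ be the
union of this increasing sequence. Since least witnesses are definable,
$H\cap L_{\mu_n}$ is an elementary substructure of $L_{\mu_n}$. The
elements of $H$ are named by natural numbers, and the comparison of their
constructible ranks is a prewellordering of $\calN$. So $H$ is really
well-founded. By condensation, its transitive collapse is $L_\beta$,
where $\beta=\sup_n\beta_n$ and $\beta_n$ is the collapse of $\mu_n$.
Each $\beta_n$ is a cardinal in $L_\beta$.

The automorphism $\hat\jmath$ induces isomorphisms from $L_{\mu_n}$ onto
$L_{\mu_{n+1}}$ that extend one another and map $H_n$ into $H_{n+1}$. It
therefore induces a map $e:L_\beta\to L_\beta$ that is elementary from
$L_{\beta_n}$ to $L_{\beta_{n+1}}$ and satisfies
$e(\beta_n)=\beta_{n+1}$. Let $\kappa$ be the least ordinal moved by $e$,
so that $\omega<\kappa\leq\beta_0$. By condensation, the subsets of
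$\kappa^2$ that are in $L_\beta$ are in $L_{\beta_1}$. If one of them
were a cofinal function $f$ from some $\eta<\kappa$ to $\kappa$, then
$e(f)=f$ would be cofinal in $e(\kappa)>\kappa$. So $\kappa$ is regular
in $L_\beta$. If it were the successor cardinal of some $\eta$ there, so
would be $e(\kappa)$. Thus $\kappa$ is an uncountable regular limit
cardinal in $L_\beta$, and $L_\kappa$ is a model of ZFC. \qed
\end{proof}

\begin{theorem}\label{independence}
If there is a measurable cardinal, then there is a transitive model of
ZFC in which $\calE$ is Borel super-consistent but not super-consistent.
If there is a proper class of measurable cardinals, then $\calE$ is
super-consistent.
\end{theorem}

\begin{proof}
The second claim follows from Proposition \ref{measurable}. For the
first, the same proposition shows that $\calE$ is Borel super-consistent,
as Borel algebras have cardinality at most $2^{\aleph_0}$. So the
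conclusion of Theorem \ref{normalization} holds for $\calE$. Let $M$ be a
transitive model of ZFC of least rank. An infinitary proof or a descent
in $M$ is also one in the universe, so this conclusion holds in $M$. By
Theorem \ref{equivalence}, applied in $M$, the theory is Borel
super-consistent there. As $M$ contains no transitive model of ZFC,
Proposition \ref{transitive} shows that it is not super-consistent there.
\qed
\end{proof}

\noindent{\em Remark.}
So, if a measurable cardinal is consistent, ZFC does not prove Theorem
\ref{equivalence} with all algebras in place of Borel algebras. The
obstacle does not come from our choice of calculus. With a proper class
of measurable cardinals, the theorem shows that no property of theories
that passes down to transitive models is provably equivalent in ZFC to
super-consistency.

\section{Conclusion}

Models in Borel algebras are enough to normalize infinitary proofs,
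modulo a theory and modulo all its iterated double negations, and this
normalization property gives the models back. For infinitary proofs,
this answers the question raised in \cite{Dowek}: the property of
reducibility candidates to be retained is that they form a Borel algebra.
For quantifier free rules nothing has to be retained, and
super-consistency is exactly infinitary strong normalization.

We leave two questions open. We do not know whether the single ordinal
$\xi=1$ is enough in Theorem \ref{equivalence}. We also do not know
whether ZFC proves that some Borel super-consistent theory fails to be
super-consistent.

\end{document}
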